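\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\AA{{\widetilde A}}
\def\UU{{\widetilde U}}
\def\Ot{O(|\tau|^{-\infty})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\Large\bf Spacelike deformations: \\ Scattering and rigidity from the time axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spacelike deformation keeps the Hamiltonian of a quantum field theory and its observables along the time axis, and replaces the momentum operators. We show that in massive theories, free or interacting, the data that are kept already contain the particle masses, the wave operators and the S-matrix. Such a deformation can therefore neither create nor modify an interaction. If the particles do scatter and are asymptotically complete, the time axis also fixes the dimension of space and, up to an orthogonal transformation, the momentum operators. The whole theory is then determined by its restriction to one inertial worldline.
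\end{abstract}
\parindent0mm
\parskip2mm

\section{Introduction}

The observables at time zero know little about a quantum field theory. Their local algebras do not see the mass of a free field \cite{EF}, nor the interaction in the $P(\varphi)_2$ models \cite{GJ}. This is why one can build new theories by keeping them and changing the Hamiltonian.

Morinelli and Rehren \cite{MR} proposed to exchange the roles of space and time: keep the Hamiltonian and the observables along the time axis, and change the spatial translations. In this way they obtained the massless free fields of all integer helicities from the scalar one. They left open whether such ``spacelike deformations'' can produce interactions.

Behind this is a question of independent interest: how much of a theory is encoded on a single worldline? By the timelike tube theorem \cite{Bo61}, the observables near a worldline generate all others. But this theorem does not say where, inside the generated algebra, the observables of a region away from the worldline are to be found. The problem of recovering a theory from its restrictions is discussed in \cite{BMRW} in the conformal setting, where the missing generators are supplied as additional data. Worldline algebras have also been proposed as basic objects in gravity \cite{Wi}.

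We answer both questions for Haag-Kastler nets with isolated mass shells.

{\em The time axis carries the scattering theory} (Theorem \ref{t:scat}). The particles of a deformed theory are particles of the original one, with the same masses, and its wave operators are restrictions of the original ones. This holds in every dimension. Neither Lorentz covariance nor asymptotic completeness is needed.

{\em Interacting theories are rigid} (Theorem \ref{t:rigid}). If the deformed theory is asymptotically complete and its particles scatter, then its momentum operators are the original ones up to a rotation or reflection. For one scalar particle in at least two space dimensions, it suffices that there is any two-particle scattering at all. For general particle content we use the scattering hypothesis of Coleman and Mandula.

The first result rests on a simple observation. An observer on the time axis has no notion of direction, but does have a notion of distance: the algebra of an interval is that of a ball. Particles of different {\em speeds} are eventually separated by a sphere, and this suffices to build scattering states. For the second result, both sets of momentum operators must be conserved by the same S-matrix. The main difficulty is that they are not known to commute, and the original ones need not even preserve the deformed Hilbert space.

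The closest precedent for the first result is Borchers' theorem that relatively local fields have the same S-matrix \cite{Bo60}, where the translations are common to both theories. Ordering particles by velocity is familiar from scattering theory for wedge-local nets \cite{BBS,Du}. For the second result we adapt Lehmann's analyticity in the scattering angle \cite{Le} and the first step of the Coleman-Mandula argument \cite{CM}; see also \cite{GR} on additive conservation laws. We prove the versions that we need.

Massless particles and mass shells embedded in the continuum are not covered.

\section{Scattering on the time axis}
\label{s:scat}

\subsection{Background}
\label{s:back}

A {\em net} on $\RR^{1+d}$, $d\geq1$, assigns von Neumann algebras $A(O)$ on a separable Hilbert space $\HH$ to the double cones $O$. We assume isotony, spacelike commutativity, and covariance under translations $U(x)=e^{iP\cdot x}$, where $P=(P_0,\vec P)$ has spectrum in the closed forward lightcone. The vacuum $\Omega$ is the unique invariant vector, and it is cyclic for the {\em local operators}, i.e., for the union of the $A(O)$. Lorentz covariance is assumed only where stated.

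For a bounded interval $I$ of the time axis, $O_I$ is the double cone that it spans, and $A(I):=A(O_I)$. The translates of the $O_I$ are called {\em upright} double cones.

\begin{definition}
A net $\AA$ on $\RR^{1+\tilde d}$, with Hilbert space $\wt\HH$ and translations $\UU$, is a {\em spacelike deformation} of $A$ if
\begin{itemize}
\item $\wt\HH$ is a closed subspace of $\HH$, the two vacua coincide, and $\UU(t,\vec0)=U(t,\vec0)$ on $\wt\HH$;
\item for every $I$, there is a von Neumann subalgebra $B(I)\subset A(I)$ leaving $\wt\HH$ invariant such that $\AA(I)=B(I)\vert_{\wt\HH}$.
\end{itemize}
The deformation is {\em full} if $\wt\HH=\HH$ and $\AA(I)=A(I)$ for all $I$.
\end{definition}

Every element of $\AA(I)$ then has a lift to $A(I)$ with the same norm. We require neither that rotations are preserved, nor that $\tilde d=d$. The helicity deformations of \cite{MR} are of this kind. The mass deformation of \cite{MR} is not: it intertwines time translations and rotations, but does not embed the local algebras.

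Massive free fields have many deformations. For the scalar field with $d\geq2$, let $V$ be the one-particle operator which is $-1$ on angular momentum $\ell=0$ and $+1$ otherwise. It is a real linear combination of the identity and an average of rotations. Its second quantization $\Gamma(V)$ therefore commutes with $P_0$ and preserves every $A(I)$, and
\begin{equation}\label{example}
\AA(O):=\Gamma(V)A(O)\Gamma(V)^*
\end{equation}
is a full deformation. Its one-particle momentum $V\vec PV$ agrees with $\vec P$ between $\ell=1$ and $\ell=2$, and with $-\vec P$ between $\ell=0$ and $\ell=1$. It is thus not a rotated or reflected copy of $\vec P$.

\subsection{Preliminaries about massive nets}
\label{s:prel}

Let $M=(P^2)^{1/2}$. We call $A$ {\em massive}, with threshold $\mu>0$, if the spectrum of $M$ in $[0,\mu)$ is finite and $\ker M=\CC\Omega$. The eigenvalues $m\in(0,\mu)$ are the {\em particle masses}. The eigenprojections are denoted $E_m$, and $\HH_m=E_m\HH$, $\HH_1=\bigoplus_m\HH_m$. We write $\omega_m(\vec p)=(m^2+\vec p\,^2)^{1/2}$.

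The following form of the edge-of-the-wedge argument is standard.

\begin{lemma}\label{l:edge}
Let $c$ be a tempered distribution supported in $\{|\vec x|\leq|x^0|+r\}$, and $F(p)=(p-a)^2-m^2$ with $m>0$ and $a\in\RR^{1+d}$. If $F\,\wh c=0$ in an open set, then $\wh c=h\cdot\delta(F)$ there, with $h$ real analytic.
\end{lemma}

Proof: A smooth cutoff in $x^0$ gives $c=c_+-c_-$, with $c_\pm$ supported in translates of the forward and backward cones. The transforms $\wh c_\pm$ are boundary values from opposite tubes, and $F\wh c_+=F\wh c_-$ in the open set. By the edge-of-the-wedge theorem, both extend to one holomorphic function $h_0$ near that set. As $F$ has no zeros in the tubes, $\wh c_\pm$ are the two opposite boundary values $h_0/(F\pm i0)$, in some order. Their difference has the stated form. \qed

Apply this to $c(x)=(\Omega,[X^*,Y(x)]\Omega)$, where $X,Y$ are local and $Y(x)=U(x)YU(x)^*$. Because the mass shell is isolated, one gets
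\begin{equation}\label{density}
(X\Omega,E_m\,\phi(\vec P)\,Y\Omega)=\int\phi(\vec p)\,g_{X,Y}(\vec p)\,d^dp,\qquad g_{X,Y}\ \hbox{real analytic on}\ \RR^d .
\end{equation}
Hence the spectral measure of $\vec P$ on $\HH_m$ is equivalent to Lebesgue measure, and $\HH_m$ is a direct integral over $\vec p\in\RR^d$. Integrating over directions, we see that the measure $(X\Omega,E_m\,dE_{P_0}(\omega)Y\Omega)$ has a density $\rho_m(\omega)$ which vanishes below $m$ and is real analytic on $(m,\infty)$.

We next recall Haag-Ruelle theory in Hepp's form \cite{He}, \cite[Ch.~5]{Ar}. Put $X(f)=\int f(x)X(x)\,dx$ and $\wh f(p)=\int f(x)e^{ip\cdot x}dx$. Call $f$ an {\em $m$-packet} if $\wh f$ is smooth and compactly supported in a neighbourhood of the mass shell $p^0=\omega_m(\vec p)$ which lies in the open forward cone and contains no other spectrum. Its {\em velocities} are the $\nabla\omega_m(\vec p)$ with $p\in{\rm supp}\,\wh f$. For local $X$, define
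$$X_\tau:=X(f_\tau),\qquad \wh f_\tau(p)=e^{i\tau(p^0-\omega_m(\vec p))}\wh f(p).$$
These operators have the following properties.
\begin{itemize}
\item[(H1)] $X_\tau\Omega=\wh f(P)X\Omega\in\HH_m$ does not depend on $\tau$, and $X_\tau^*\Omega=0$. The norm of $X_\tau$ grows at most polynomially.
\item[(H2)] For every $\eps>0$, one makes an error $\Ot$ in norm by restricting the integral defining $X_\tau$ to those $x$ for which $|x^0-\tau|<\eps|\tau|$ and $\vec x/\tau$ is within $\eps$ of the velocities of $f$.
\item[(H3)] There are isometries $W^\pm$ from the symmetric Fock space $\Gamma(\HH_1)$ into $\HH$, intertwining the translations, such that for packets with pairwise disjoint velocities and $\psi_j=X_{j,\tau}\Omega$,
$$X_{1,\tau}\cdots X_{n,\tau}\Omega=W^\pm(\psi_1\vee\dots\vee\psi_n)+\Ot\qquad(\tau\to\pm\infty).$$
\end{itemize}
Here $\vee$ is the symmetric tensor product. The S-matrix is the contraction $S=W^{+*}W^-$. The net is {\em asymptotically complete} if both $W^\pm$ are onto. In a Poincar\'e covariant net, $W^\pm$ also intertwine the Lorentz transformations.

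\subsection{Main result}
\label{s:main}

Objects belonging to $\AA$ carry a tilde. We abbreviate $L:=\wt\HH_1$.

\begin{theorem}\label{t:scat}
Let $A$ and $\AA$ be massive, and let $\AA$ be a spacelike deformation of $A$. Assume that the particle masses of $\AA$ lie below the threshold $\mu$ of $A$.

(i) For every $0<m<\min(\mu,\tilde\mu)$, the subspace $\wt\HH$ is invariant under $E_m$, and $\wt E_m=E_m\vert_{\wt\HH}$. In particular $L\subset\HH_1$, with the same mass operator.\\[1mm]
(ii) $\wt W^\pm=W^\pm\vert_{\Gamma(L)}$. Hence $\wt S$ is the compression of $S$ to $\Gamma(L)$. If $\wt\HH=\HH$ and $\tilde\mu=\mu$, then $\wt S=S$.\\[1mm]
(iii) The assumption on the masses holds automatically if $A$ is asymptotically complete.
\end{theorem}

Proof: (i) Let $X,Y$ belong to some $B(I)$, so that they are local in both theories. The measure $(X\Omega,dE_{P_0}(\omega)Y\Omega)$ is the same in both. States of energy below a threshold have mass below it. Hence
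$$\sum\nolimits_m\rho_m(\omega)=\sum\nolimits_m\wt\rho_m(\omega)\qquad\hbox{for almost all}\quad 0<\omega<\min(\mu,\tilde\mu).$$
Order the masses that occur in either theory as $m_1<m_2<\dots$. Just above $m_1$, only $\rho_{m_1}$ and $\wt\rho_{m_1}$ contribute. By analyticity they agree on all of $(m_1,\infty)$. Cancel them and proceed to $m_2$, and so on. Integration over $\omega$ gives $(X\Omega,E_mY\Omega)=(X\Omega,\wt E_mY\Omega)$.

The vectors $X\Omega$ are dense in $\wt\HH$, so the compression of $E_m$ to $\wt\HH$ is $\wt E_m$. If the compression of a projection to a subspace is a projection, then the subspace is invariant. This proves (i).

For (ii), we show that scattering states can be defined without reference to space. Call a vector {\em regular} if it is of the form
$$\psi=\chi(P_0)E_mY\Omega,\qquad Y\ \hbox{local},\quad\chi\in C_c^\infty((m,\infty)).$$
Its {\em speeds} are the numbers $(1-m^2/\omega^2)^{1/2}$ with $\omega\in{\rm supp}\,\chi$. We have $\psi=Y_\tau\Omega$ for an $m$-packet whose velocities have exactly these absolute values: take $\wh f(p)=\chi(\omega_m(\vec p))\,\eta(p^0-\omega_m(\vec p))$ with a narrow bump function $\eta$, $\eta(0)=1$. For $v>0$, put
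$$I_\tau:=(\tau-v|\tau|,\ \tau+v|\tau|).$$
Then $O_{I_\tau}$ is the double cone over the ball of radius $v|\tau|$ at time $\tau$.

\begin{lemma}\label{l:axis}
Let $\psi_1,\dots,\psi_n$ be regular with pairwise disjoint sets of speeds. Suppose that the speeds of $\psi_n$ are larger than $v$, and all others are smaller. Fix a sign, and let $\Psi=W^\pm(\psi_1\vee\dots\vee\psi_{n-1})$.

(a) There are $Z_\tau\in A(I_\tau)$ with polynomially bounded norms such that $Z_\tau\Omega=\Psi+\Ot$ as $\tau\to\pm\infty$.\\[1mm]
(b) For every such family,
\begin{equation}\label{axis}
W^\pm(\psi_1\vee\dots\vee\psi_n)=\lim_{\tau\to\pm\infty}Z_\tau\,\psi_n .
\end{equation}
\end{lemma}

Proof of the Lemma: Write $\psi_j=Y_{j,\tau}\Omega$. By (H2) with small $\eps$ and large $|\tau|$, the operators $Y_{j,\tau}$ with $j<n$ lie in $A(I_\tau)$ up to $\Ot$. Their product gives (a), by (H1) and (H3). Also by (H2), $Y_{n,\tau}$ is localized spacelike to $O_{I_\tau}$ up to $\Ot$. Therefore, with errors $\Ot$,
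$$Z_\tau\psi_n=Z_\tau Y_{n,\tau}\Omega\approx Y_{n,\tau}Z_\tau\Omega\approx Y_{n,\tau}Y_{1,\tau}\cdots Y_{n-1,\tau}\Omega ,$$
and (b) follows from (H3). \qed

By (i), a vector which is regular for $\AA$ is also regular for $A$, with the same speeds. Take such vectors, with increasing and disjoint ranges of speeds. Suppose inductively that $\wt W^\pm$ and $W^\pm$ agree on $\psi_1\vee\dots\vee\psi_{n-1}$. Choose $Z_\tau\in\AA(I_\tau)$ by part (a) of the Lemma, and lift it to $A(I_\tau)$. Then \eqref{axis} applies to this family in both theories. So $\wt W^\pm$ and $W^\pm$ agree on $\psi_1\vee\dots\vee\psi_n$.

These products are total in $\Gamma(L)$, because by \eqref{density} the configurations in which two speeds coincide form a null set. This proves (ii).

(iii) Let $\tilde m$ be a particle mass of $\AA$. Let $\psi\neq0$ be regular for $\AA$, of mass $\tilde m$ and with speeds below $v$. Part (a) of the Lemma and lifting give $Z_\tau\in A(I_\tau)$ with $Z_\tau\Omega=\psi+\Ot$. If $Y_\tau$ is an operator of the theory $A$ as above with speeds larger than $v$, then
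$$Y_\tau^*\psi\approx Y_\tau^*Z_\tau\Omega\approx Z_\tau Y_\tau^*\Omega=0 .$$
By (H3), $\psi$ is orthogonal to all outgoing states of $A$ that contain a particle faster than $v$.

Apply this to $\chi(P_0)\psi$ with narrow supports of $\chi$. It follows that $W^{+*}\psi$ is supported on configurations in which, at total energy $\omega$, no speed exceeds $(1-\tilde m^2/\omega^2)^{1/2}$. A particle of mass $m_j$ in such a configuration has energy at most $m_j\omega/\tilde m$. Hence
$$\tilde m\leq\sum\nolimits_jm_j\leq\omega .$$
The first inequality is an equality only if all speeds coincide, which for two or more particles happens on a null set.

By \eqref{density} we can choose $\psi$ with energies arbitrarily close to $\tilde m$. Since the sums of particle masses form a discrete set, $W^{+*}\psi$ is then a one-particle vector of mass $\tilde m$. It is non-zero by asymptotic completeness. Thus $\tilde m$ is a particle mass of $A$. \qed

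\begin{corollary}\label{c:free}
Let $A$ be massive and asymptotically complete with $S=1$, e.g., a free theory of particles of mass $m>0$. Then every massive spacelike deformation of $A$ has $\wt S=1$, and its masses are among those of $A$.
\end{corollary}

For example, the weakly coupled $\varphi^4_2$ model has an isolated mass shell \cite{GJS} and a non-trivial S-matrix \cite{OS}. It has the time-zero net of a massive free field, but it is not a spacelike deformation of one.

\section{Rigidity}
\label{s:rigid}

\subsection{Main result}

We consider two ways of saying that the particles of a massive net interact.
\begin{itemize}
\item[(S1)] The net is Poincar\'e covariant, $\HH_1$ carries a single irreducible representation of spin zero, and $S$ is not the identity on two-particle states.
\item[(S2)] If $L_1,L_2\subset\HH_1$ are non-zero closed translation invariant subspaces, then $S$ is not the identity on $L_1\vee L_2$.
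\end{itemize}
Condition (S2) says that any two particles scatter, for almost all momenta and all polarizations. It is our version of the hypothesis in \cite{CM}. It puts no restriction on spins or multiplicities.

\begin{theorem}\label{t:rigid}
In the situation of Theorem \ref{t:scat}, let $\tilde d\geq2$, and let $\AA$ be asymptotically complete and satisfy (S1) or (S2). Then $d=\tilde d$, and there is $R\in O(d)$ such that
\begin{equation}\label{rigid}
\UU(t,\vec x)=U(t,R\vec x)\quad\hbox{on}\ \wt\HH .
\end{equation}
Consequently, for every upright double cone $O$, the algebra $\AA(O)$ is the restriction to $\wt\HH$ of a subalgebra of $A(RO)$. If the deformation is full, then $\AA(O)=A(RO)$.

If $\wt\HH=\HH$ and $\tilde\mu=\mu$, then $d=\tilde d$ and \eqref{rigid} on the scattering states hold without asymptotic completeness.
\end{theorem}

An interacting theory thus arises as a spacelike deformation only in the trivial way, as a rotated or reflected subtheory. Since the small upright double cones form a base of the topology, the equality $\AA(O)=A(RO)$ extends to all regions if the nets are additive.

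Applying the theorem to $\AA=VAV^*$ gives the following statement, which fails for free fields by \eqref{example}.

\begin{corollary}
Let $A$ be massive and asymptotically complete, with $d\geq2$, and satisfy (S1) or (S2). Let $V$ be a unitary which fixes $\Omega$, commutes with $P_0$, and maps every $A(I)$ onto itself. Then there is $R\in O(d)$ with $VA(O)V^*=A(RO)$ for all upright double cones $O$.
\end{corollary}

The next two subsections concern a single massive net with $d\geq2$. They will be applied to $\AA$ in Sect.\ \ref{s:mom}.

\subsection{The scattered wave}

Let $T$ be the compression of $S-1$ to the two-particle space. This space is the sum of the {\em channels} $\HH_{m_1}\vee\HH_{m_2}$. For a total four-momentum $k$ above the threshold of a channel, put
$$\KK_k=\{(p_1,p_2):\ p_j\ \hbox{on the shell of mass}\ m_j,\ p_1+p_2=k\}.$$
This is a sphere of dimension $d-1$, on which the two velocities differ and $\vec p_1$ runs through a non-degenerate ellipsoid. The operator $T$ is a direct integral of operators $T_k$.

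\begin{lemma}\label{l:wave}
Let $\Psi$ be a two-particle vector, and let $\Theta$ be the component of $T\Psi$ or of $T^*\Psi$ in some channel. For almost every $k$, the wave function $\Theta(p_1,p_2)$ is either zero almost everywhere on $\KK_k$, or non-zero almost everywhere on $\KK_k$.
\end{lemma}

Proof: Up to a sign, $\Theta$ is a component of $(W^+-W^-)^*\Phi$ with $\Phi=W^\mp\Psi$. The spectral measure of $P$ in $\Phi$ is absolutely continuous.

Let $X,Y$ be local and norm-smooth under translations, and let $u_X(p_1)$, $u_Y(p_2)$ be the wave functions of $E_{m_1}X\Omega$, $E_{m_2}Y\Omega$. We claim that for almost every $k$,
\begin{equation}\label{amp}
\big(\Theta(p_1,p_2),\,u_X(p_1)\otimes u_Y(p_2)\big)
\end{equation}
agrees almost everywhere on $\KK_k$ with a real analytic function. This suffices, because $\KK_k$ is connected and countably many $u_X$, $u_Y$ span almost all fibres.

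Put $j=-(\Box+m_1^2)X$, the derivatives referring to $x\mapsto X(x)$. This is a local operator, and $j(f)\Omega=0$ for $m_1$-packets $f$. Let $c_k(x)$ be the density of the measure
$$(\Phi,\,dE_P(k)\,[j(x),Y]\,\Omega).$$
It is a bounded continuous function of $x$ with values in $L^1(dk)$. So for almost every $k$, it defines a tempered distribution in $x$ with the support property of Lemma \ref{l:edge}. Write $c_k(x)=\int e^{ip\cdot x}\,\wh c_k(p)\,dp$. For an $m_1$-packet $f$ and an $m_2$-packet $g$, the density of $(\Phi,dE_P(k)\,j(f)Y(g)\Omega)$ is then
\begin{equation}\label{fg}
\int\wh f(p)\,\wh g(k-p)\,\wh c_k(p)\,dp .
\end{equation}
This vanishes if $\wh g$ vanishes on the shell. Using countably many test functions, we find that for almost every $k$,
$$((k-p)^2-m_2^2)\,\wh c_k(p)=0$$
in the open set where $p$ and $k-p$ are near their shells. By Lemma \ref{l:edge}, $\wh c_k(p)=h_k(p)\,\delta((k-p)^2-m_2^2)$ there, with $h_k$ real analytic.

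Now let $f$ and $g$ have disjoint velocities, and $\psi_1=X(f)\Omega$, $\psi_2=Y(g)\Omega$. By (H3),
$$(W^+-W^-)(\psi_1\vee\psi_2)=\lim_{\tau\to\infty}(X_\tau-X_{-\tau})\psi_2=\lim_{\tau\to\infty}j(f^\tau)Y(g)\Omega ,$$
where
$$\wh{f^\tau}(p)=2i\,\frac{\sin\tau(p^0-\omega_{m_1}(\vec p))}{p^2-m_1^2}\,\wh f(p)\ \longrightarrow\ 2\pi i\,\delta(p^2-m_1^2)\wh f(p).$$
The vectors converge in norm. Hence the densities \eqref{fg}, with $f^\tau$ in place of $f$, converge in $L^1(dk)$, and almost everywhere along a subsequence.

For fixed $k$, the two shells meet transversally in $\KK_k$. The limit is therefore the integral of $2\pi i\,\wh f(p_1)\wh g(p_2)h_k(p_1)$ over $\KK_k$ with its phase space measure. It is also the integral of $\wh f(p_1)\wh g(p_2)$ times \eqref{amp}, up to a constant. Letting $f,g$ run through a countable dense family proves the claim. \qed

We note two consequences.

Under (S2), let $L_j\subset\HH_{m_j}$ be non-zero and translation invariant. Choose $\Psi\in L_1\vee L_2$ with $S\Psi\neq\Psi$. Since $S$ is a contraction, $(\Psi,T\Psi)\neq0$. So $T\Psi$ has a non-zero {\em elastic component}, i.e., a component in the incoming channel.

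Under (S1), Lorentz invariance gives a set $G\subset(4m^2,\infty)$ of positive measure such that, up to null sets, $T_k\neq0$ precisely for $k^2\in G$. By the Lemma for $T^*$, for almost all such $k$ the operator $T_k$ cannot annihilate all wave functions supported in a given subset of $\KK_k$ of positive measure.

\subsection{Conserved quantities}

We call a self-adjoint operator $Q$ on $\HH_1$ {\em conserved} if it commutes with $P_0$ and $M$, is bounded on bounded energy ranges, and $Q_2:=Q\otimes1+1\otimes Q$ commutes with $T$ on bounded energy ranges. From now on, (S1) or (S2) is assumed.

\begin{lemma}\label{l:comm}
Every conserved $Q$ commutes with $\vec P$.
\end{lemma}

Proof: Fix a mass $m$, an energy bound $e$, and $\vec q\neq0$. For $f\in{\mathcal S}(\RR^d)$ with $\wh f$ supported within $\delta$ of $\vec q$, put
$$Q_f=\int f(\vec x)\,U(\vec x)QU(\vec x)^*\,d^dx .$$
Then $(Q_f)_2$ commutes with $T$. The operator $Q_f$ preserves $|\vec p|$, and shifts $\vec p$ by approximately $\vec q$ up to a sign. So on any bounded energy range, $Q_f$ and $Q_f^*$ vanish on states with momenta outside a set $N_\delta$ which shrinks to the two hyperplanes $2\vec p\cdot\vec q=\pm\vec q\,^2$ as $\delta\to0$.

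Let $L_1$ be the closed span of the vectors $Q_f\phi$, with $f$ as above and $\phi\in\HH_m$ of energy at most $e$. It is translation invariant. Suppose that $L_1\neq0$ for every $\delta$.

There is a compact set $C$ of momenta, disjoint from the hyperplanes and independent of $\delta$, such that $T$ has a non-zero elastic component on $L_1\vee L_2$. Here $L_2\subset\HH_m$ consists of the states with momenta in $C$. Under (S2), any closed ball avoiding the hyperplanes will do.

Under (S1), choose a compact $G'\subset G$ of positive measure. For $p_1$ of energy at most $e$ and $s\in G'$, the $\vec p_2$ with $(p_1+p_2)^2=s$ form a compact family of non-degenerate ellipsoids. Hence there is a compact $C$ avoiding the hyperplanes that contains an open piece of each of them. The pairs in $L_1\vee L_2$ with $s\in G'$ then have positive measure, and the remark after Lemma \ref{l:wave} applies.

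For small $\delta$ and $\psi\in L_2$ we have $Q_f\psi=0$. Thus
$$T(Q_f\phi\vee\psi)=(Q_f)_2\,T(\phi\vee\psi).$$
The right-hand side vanishes wherever both outgoing momenta lie outside $N_\delta$. Since $C$ keeps away from the hyperplanes, the relevant spheres $\KK_k$ lie in a compact non-degenerate family. For small $\delta$, each of them has a non-empty open subset on which both momenta lie outside $N_\delta$. By Lemma \ref{l:wave}, the elastic component of $T$ vanishes on $L_1\vee L_2$. This is a contradiction.

So on each bounded energy range, the matrix elements of $U(\vec x)QU(\vec x)^*$ are bounded functions of $\vec x$ whose Fourier transforms are supported at the origin. They are therefore constant. \qed

A function on a mass shell is called {\em affine} if it is of the form $\vec\alpha\cdot\vec p+\beta\,\omega_m(\vec p)+\gamma$. The next statement is the classical description of collision invariants, in a form that needs only some of the collision energies.

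\begin{lemma}\label{l:coll}
Let $\lambda$ be a locally bounded measurable function on the shell of mass $m$, and let $G\subset(4m^2,\infty)$ have positive measure. Suppose that for almost all $k$ with $k^2\in G$, the function $\lambda(p_1)+\lambda(p_2)$ is almost everywhere constant on $\KK_k$. Then $\lambda$ is almost everywhere equal to an affine function.
\end{lemma}

Proof: The hypothesis is linear and Lorentz invariant, and the affine functions form a finite-dimensional space. After averaging over the Lorentz group with an approximate identity, we may assume that $\lambda$ is smooth. By continuity there is then $s>4m^2$ such that the hypothesis holds everywhere on $\KK_k$ whenever $k^2=s$.

Set $m=1$ and regard the shell as hyperbolic space, with the ambient form $\langle\cdot,\cdot\rangle$ that is positive on tangent vectors. The pairs with $(c+p)^2=s$ are those at a fixed distance $r>0$, i.e., $p=c\cosh r+n\sinh r$ with $n$ a unit tangent vector at $c$. The tangent vectors of $\KK_k$ at $(c,p)$ are the $(w,-w)$ with $w\perp c,n$. Hence
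\begin{equation}\label{dd}
d\lambda_p(w)=d\lambda_c(w)\qquad(w\perp c,n).
\end{equation}
Integrating over the connected sphere of the $n$, we obtain
$$\lambda(c\cosh r+n\sinh r)=\gamma(c)+\sinh r\cdot d\lambda_c(n)$$
with a smooth function $\gamma$. Move $c$ along the geodesic in a direction $w\perp n$, keeping the vector $n$ fixed. With \eqref{dd}, this gives
$$\cosh r\cdot d\lambda_c(w)-d\gamma_c(w)=\sinh r\cdot{\rm Hess}_c\lambda(w,n).$$
The left-hand side is unchanged under $n\to-n$, so both sides vanish. Thus the Hessian is a function $\nu$ times the metric.

Consider the ambient vector $b(p)={\rm grad}\,\lambda(p)-\nu(p)\,p$. Its differential is $db=\theta\cdot p$ with $\theta=d(\lambda-\nu)$. From $d^2b=0$ we get $\theta\wedge dp=0$, and hence $\theta=0$ because $d\geq2$. So $b$ and $\lambda-\nu$ are constant, and $\nu=\langle b,p\rangle$. \qed

For conserved $Q$, let $\Sigma_m$ be the joint spectrum of $(\vec P,Q)$ on $\HH_m$. By \eqref{density} it has a non-empty compact fibre over every $\vec p$. Let $\lambda^Q_m(\vec p)$ be the maximum of this fibre.

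\begin{lemma}\label{l:top}
(i) The function $\lambda^Q_m$ is affine.\\[1mm]
(ii) Assume (S2). Let $(p_1,p_2)$ and $(p_1',p_2')$ lie on the same $\KK_k$, and let $(\vec p_j,\lambda_j)\in\Sigma_{m_j}$. Then there are $(\vec p\,'_j,\lambda_j')\in\Sigma_{m_j}$ with $\lambda_1'+\lambda_2'=\lambda_1+\lambda_2$.
\end{lemma}

Proof: (ii) Let $L_j$ be the spectral subspace of $(\vec P,Q)$ for the $\delta$-neighbourhood of $(\vec p_j,\lambda_j)$. Take $\Psi\in L_1\vee L_2$ such that $T\Psi$ has a non-zero elastic component $\Theta$. In the state $\Theta$, the total four-momentum is within $O(\delta)$ of $k$, and $Q_2$ is within $2\delta$ of $\lambda_1+\lambda_2$. By Lemma \ref{l:wave}, $\Theta$ has a non-zero part with momenta within $O(\delta)$ of $(p_1',p_2')$. So there are points of $\Sigma_{m_1}\times\Sigma_{m_2}$ satisfying the assertion up to $O(\delta)$. Let $\delta\to0$ and use compactness.

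(i) Assume (S2), and write $\lambda=\lambda^Q_m$. By (ii),
$$\lambda(p_1)+\lambda(p_2)\leq\lambda(p_1')+\lambda(p_2'),$$
and by symmetry equality holds. As $\lambda$ is upper semicontinuous and locally bounded, Lemma \ref{l:coll} shows that it is affine outside a null set. For any $p_1$, one can choose a collision with $p_2,p_1',p_2'$ outside this null set. Hence $\lambda$ is affine everywhere.

Assume (S1). Then $Q$ is multiplication by a function $\lambda(p)$, by Lemma \ref{l:comm}. For almost all $k$ with $k^2\in G$, the spectral projections $\chi$ of $\lambda(p_1)+\lambda(p_2)$ on $\KK_k$ commute with $T_k$. If $\chi\neq1$, then the vectors $T_k\chi\Psi=\chi T_k\Psi$ vanish on a set of positive measure. So $T_k\chi=0$ by Lemma \ref{l:wave}, and $\chi=0$ by the remark following it. Thus $\lambda(p_1)+\lambda(p_2)$ is constant on $\KK_k$, and Lemma \ref{l:coll} appl to $\lambda$. The set $\Sigma_m$ is the graph of the resulting affine function. \qed

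\subsection{The momentum operators}
\label{s:mom}

Proof of Theorem \ref{t:rigid}: By asymptotic completeness, $\wt S$ is unitary. It is the compression of the contraction $S$, so $\Gamma(L)$ reduces $S$. If $\wt\HH=\HH$ and $\tilde\mu=\mu$, the same is true because $L=\HH_1$. Let $E$ be the projection of $\HH_1$ onto $L$. It commutes with $P_0$ and $M$, and $E\otimes E$ commutes with $T$. On $L$, the absolute values of the momenta of both theories are given by the same operator
$$\kappa=(P_0^2-M^2)^{1/2}.$$
In the following, ``conserved'' refers to $\AA$, and $\vec p\in\RR^{\tilde d}$ denotes the momentum in $\AA$.

{\em Step 1: $L$ is invariant under $\vec P$.} Fix a unit vector $\vec u\in\RR^d$, and consider on $L$ the positive operators
$$C(t)=E\,e^{t\,\vec u\cdot\vec P}E,\qquad e^{-|t|\kappa}\leq C(t)\leq e^{|t|\kappa}\qquad(t\in\RR).$$
They commute with $P_0$ and $M$. Since $T$ conserves the total momentum of $A$, the operator $C(t)\otimes C(t)$ commutes with $\wt T$ on bounded energy ranges. Taking logarithms, we see that $\log C(t)$ is conserved. So are the coefficients of its Taylor series,
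$$\log C(t)=\sum\nolimits_{n\geq1}t^nQ_n .$$
The series converges for complex $t$ with $|t|\kappa\leq\frac12$, and Cauchy's estimate gives $|Q_n|\leq c_n\kappa^n$.

By Lemma \ref{l:top}, the functions $\lambda^{\pm Q_n}_m$ are affine. An affine function that is $O(|\vec p|^3)$ at the origin vanishes. Hence $Q_n=0$ for $n\geq3$. As $\log C(t)$ is real analytic on bounded energy ranges,
$$\log C(t)=t\,Q_1+t^2Q_2\qquad\hbox{for all}\quad t\in\RR .$$
(In this step, $Q_2$ denotes the Taylor coefficient.) The bound $|\log C(t)|\leq|t|\kappa$ now forces $Q_2=0$. But
$$2Q_2=E\,(\vec u\cdot\vec P)(1-E)(\vec u\cdot\vec P)\,E .$$
Thus $\vec u\cdot\vec P$ leaves $L$ invariant.

{\em Step 2: $\vec P$ is a linear function of the deformed momentum.} The restrictions of the components of $\vec P$ to $L$ are conserved. By Lemma \ref{l:comm}, they commute with the deformed momenta. For a fixed mass $m$, let $J(\vec p)\subset\RR^d$ be the fibre over $\vec p$ of the joint spectrum of both sets of momenta. It is a non-empty compact subset of the sphere of radius $|\vec p|$. By Lemma \ref{l:top}, its support function is
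$$\max_{\vec y\in J(\vec p)}\vec u\cdot\vec y=\vec\alpha(\vec u)\cdot\vec p+\beta(\vec u)\,(\omega_m(\vec p)-m)\qquad(\vec u\in\RR^d),$$
where the constant term is fixed by $J(\vec0)=\{\vec0\}$.

The left-hand side is sublinear in $\vec u$. Scaling $\vec p$ to zero shows that $\vec\alpha(\vec u)\cdot\vec p$ is sublinear in $\vec u$, for both signs of $\vec p$. It is therefore linear, $\vec\alpha(\vec u)\cdot\vec p=\vec u\cdot R_m\vec p$. Then $\beta$ is sublinear too, hence the support function of a compact convex set $Y$, and
$${\rm conv}\,J(\vec p)=R_m\vec p+(\omega_m(\vec p)-m)\,Y .$$
Extreme points of the left-hand side belong to $J(\vec p)$. So every extreme point $\vec y$ of $Y$ satisfies
$$|R_m\vec p+(\omega_m(\vec p)-m)\,\vec y\,|^2=|\vec p|^2\qquad\hbox{for all}\ \vec p .$$
The quadratic terms at $\vec p=0$ show that $R_m$ is an isometry. The part that is even in $\vec p$ then gives $\vec y=0$. Hence $J(\vec p)=\{R_m\vec p\}$. By \eqref{density}, the spectral measure of $\vec P$ cannot be concentrated on a proper subspace. So $d=\tilde d$ and $R_m\in O(d)$.

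{\em Step 3: Conclusion.} Two different masses $m_1,m_2$ can occur only under (S2). By Lemma \ref{l:top}(ii), $R_{m_1}\vec p_1+R_{m_2}\vec p_2$ is constant on each $\KK_k$. Thus $(R_{m_1}-R_{m_2})\vec p_1$ is constant on a non-degenerate ellipsoid, and $R_{m_1}=R_{m_2}=:R$.

We have shown \eqref{rigid} on $L$. By Theorem \ref{t:scat}(ii), it holds on the scattering states, hence on all of $\wt\HH$ if $\AA$ is asymptotically complete. Finally,
$$\AA(O_I+\vec x)=U(R\vec x)B(I)U(R\vec x)^*\big\vert_{\wt\HH},\qquad U(R\vec x)B(I)U(R\vec x)^*\subset A(O_I+R\vec x),$$
and $RO_I=O_I$. \qed

\subsection{Two dimensions}

For $d=1$ there is no scattering angle, but a shorter argument is available. In a Poincar\'e covariant net with one scalar particle, the two-particle part of $S$ is multiplication by a function $S_2$ of the absolute value of the rapidity difference.

\begin{proposition}\label{p:2d}
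Let $d=\tilde d=1$ in Theorem \ref{t:scat}. Let $A$ be Poincar\'e covariant and asymptotically complete, with a single scalar particle and with $S_2$ real analytic and non-constant on $(0,\infty)$. If $\AA$ has a particle, then $\wt\HH=\HH$, and $\UU(t,x)=U(t,\pm x)$ with a fixed sign.
\end{proposition}

Proof: The energy has multiplicity two on $\HH_1$, and by \eqref{density} multiplicity at least two on $L$. Hence $L=\HH_1$, $\wt\HH=\HH$ and $\wt S=S$. At energy $\omega$, the signs of the two momentum operators are traceless involutions $\sigma(\omega)$, $\wt\sigma(\omega)$ on $\CC^2$.

At energies $\omega_j=m\cosh\theta_j$ with $\theta_1>\theta_2>0$, the two-particle part of $S$ is
$$a+b\,\sigma(\omega_1)\otimes\sigma(\omega_2),\qquad 2b=S_2(\theta_1-\theta_2)-S_2(\theta_1+\theta_2),$$
with a scalar $a$, and $b\neq0$ almost everywhere. It commutes with the deformed total momentum. The latter has four distinct eigenvalues, so $\wt\sigma(\omega_1)\otimes1$ is a function of it. Therefore $\wt\sigma(\omega)$ commutes with $\sigma(\omega)$, and $\wt\sigma(\omega)=\epsilon(\omega)\sigma(\omega)$ with $\epsilon(\omega)=\pm1$.

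By \eqref{density}, the energy densities of the matrix elements of $\sigma$ and of $\wt\sigma$ between vectors $E_mX\Omega$, $X\in B(I)$, are real analytic. They do not all vanish, so $\epsilon$ is constant. Theorem \ref{t:scat}(ii) completes the proof. \qed

The hypotheses on $A$ hold for the integrable models with a non-constant regular scattering function and $S_2(0)=-1$, constructed in \cite{Lec} (see \cite{AL} for the corrected nuclearity estimate). These include the model with the sinh-Gordon S-matrix. They are examples of interacting theories that are determined, up to a reflection, by their time axis.

\section{Summary}

For massive theories, spacelike deformations and Hamiltonian perturbations are very different. The time-zero net leaves the masses and the interaction open. The net on the time axis, together with its vacuum and Hamiltonian, fixes both, and \eqref{axis} constructs the scattering states from these data alone.

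What a deformation can change is the notion of direction on the one-particle space. For free fields there is much room for this, as \eqref{example} shows. Scattering removes this room, since the particles can then tell whether their momenta add up correctly.

\section{Outlook}

Theorem \ref{t:scat} applies to existing interacting models as it stands, and so does Proposition \ref{p:2d}. Theorem \ref{t:rigid} is a structural result: we know of no interacting net with $d\geq2$ for which asymptotic completeness has been established.

Some completeness assumption is unavoidable for the statement about local algebras. One may tensor any theory with a generalized free field whose masses lie above the threshold, and deform the second factor as in \eqref{example}. This leaves the S-matrix untouched. It would be interesting to know whether a phase space condition can replace asymptotic completeness.

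Massless particles all have the same speed, so the ordering used in Lemma \ref{l:axis} is not available for them. For theories without any particles, such as interacting conformal theories, the question of rigidity remains open.

\end{document}
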